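\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\renewcommand{\thelem}{\thesection.\Alph{lem}}
\theoremstyle{remark}
\newtheorem*{exnonum}{Example}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Lines on manifolds with small dual]{Lines and the quantum inverse
of the hyperplane class for manifolds with small dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran and Jerby proved that on a hyperplane section of a projective
manifold with small dual and $b_2=1$, the hyperplane class is a unit in
integral quantum cohomology. We give a direct proof that uses neither the
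Seidel representation nor Floer homology. The inverse comes from an
explicit algebraic cycle lying over the dual variety, and the one
intersection number that matters is computed with a distance function.
The same cycle inverts the hyperplane class of the manifold itself.
\end{abstract}

\maketitle

\section{Introduction and summary of the main results}\label{S:intro}

Let $X\subset\CP^N$ be a connected projective manifold of complex dimension
$n$, and let $X^*\subset(\CP^N)^*$ be the variety of its tangent
hyperplanes. The \emph{defect} of $X$ is
$k=\operatorname{codim}_{\mathbb C}X^*-1$, and $X$ has \emph{small dual} if
$k>0$. On any submanifold of $\CP^N$ we write $\omega$ for the
Fubini--Study form, normalized so that $h=[\omega]$ is the hyperplane
class. We will assume:
\begin{equation}\label{eq:mon}\tag{M}
\text{$c_1^X$ is a rational multiple of $h$ on the spherical classes in
$H_2(X;\Z)$.}
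\end{equation}
This is automatic when $b_2(X)=1$. If $k>0$ and $n\geq2$, it implies that
$X$ and its smooth hyperplane sections are spherically monotone
(see~\S\ref{sb:dual}). For such a manifold $Y$ let
\[
QH^*(Y;\Lambda)=\bigl(H^*(Y;\Z)/\text{torsion}\bigr)\otimes\Lambda,
\qquad \Lambda=\Z[q,q^{-1}],
\]
with the quantum product $*$. The degree of $q$ is twice the minimal Chern
number of $Y$.

Our aim is a short proof of the main theorem of Biran and Jerby
\cite[Theorem~A]{BJ}. We state it under the weaker hypothesis of their
Theorem~4.B.

\begin{mainthm}\label{mt:inv}
Let $X\subset\CP^N$ be a projective manifold with small dual and
$n\geq 2$. Assume that $b_2(X)=1$, or more generally that \eqref{eq:mon}
holds. Then for every smooth hyperplane section $\Sigma\subset X$ the class
$[\omega]$ is invertible in $QH^*(\Sigma;\Lambda)$.
\end{mainthm}

Two routes to this result are known. In~\cite{BJ}, a pencil of hyperplanes
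avoiding $X^*$ gives a Hamiltonian fibration whose Seidel element is shown
to be $[\omega]$. Invertibility then follows from the multiplicativity of
the Seidel representation~\cite{Se}, which is a gluing theorem. Bae, Kang
and Kim~\cite{BKK} construct a Gysin sequence for Rabinowitz Floer
homology, and deduce invertibility from the vanishing of that homology when
$X\setminus\Sigma$ is subcritical. That the theorem holds over $\Z$, and
not only over $\mathbb Q$, is essential in Fedorov's recent application to
the duality defect conjecture~\cite{Fe}.

We construct the inverse instead. Put
\[
r=\tfrac12(n+k).
\]
For a point $x$ of a projective manifold $Y$, let $\Gamma_x(Y)$ be the
union of the lines in $Y$ through $x$, and write $\Gamma_x=\Gamma_x(X)$.
For general $x$ the cone $\Gamma_x$ has pure dimension $r$.
Theorem~\ref{mt:inv} will follow from a statement in classical topology.

\begin{mainthm}\label{mt:cycle}
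Let $X$ be as in Theorem~\ref{mt:inv} and let $x\in X$ be a general point.
There is a class $z\in H^{2r}(X;\Z)$ such that:
\begin{enumerate}
\item $z|_\Sigma=0$ for every smooth hyperplane section $\Sigma\subset X$.
\item $\langle z,[\Gamma_x]\rangle=1$.
\end{enumerate}
\end{mainthm}

Biran and Jerby ask in \cite[\S10.2]{BJ} whether their theorem also holds
for $X$ itself. The class $z$ shows that it does.

\begin{maincor}\label{mc:X}
For $X$ as in Theorem~\ref{mt:inv} we have $[\omega]*z=q$ in
$QH^*(X;\Lambda)$. In particular $[\omega]$ is invertible in this ring.
\end{maincor}

\begin{exnonum}
For the Grassmannian of $2$-planes in $\mathbb C^5$ we have $n=6$, $k=2$
and $r=4$. The cone $\Gamma_x$ is a Schubert variety of class $\sigma_2$,
and $z=\sigma_{3,1}-\sigma_{2,2}$. Corollary~\ref{mc:X} agrees with the
quantum Pieri relations $\sigma_1*\sigma_{3,1}=\sigma_{3,2}+q$ and
$\sigma_1*\sigma_{2,2}=\sigma_{3,2}$.
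\end{exnonum}

Here is the idea of the proof. A hyperplane tangent to $X$ at $x$ contains
$\Gamma_x$. As the hyperplane moves in $X^*$, these cones sweep out a cycle
$Z$ in the vector bundle over $X$ whose fiber at $y$ consists of the linear
forms vanishing at $y$. Up to sign, $z$ is the class of $Z$, and it can be
computed with any continuous section of the bundle. Over $\Sigma$ there is
a constant section that misses $Z$. Over $\Gamma_x$, orthogonal projection
of a suitable linear form gives a section that meets $Z$ once,
transversally.

Several ingredients have precedents. The form that an inverse must take is
pointed out in \cite[\S1]{BJ}. Computing quantum products from lines
through a general point is standard; see \cite{Bea} and
\cite[\S3.2]{CMP}. Distance functions entered the subject with Andreotti
and Frankel~\cite{AF}, and their behavior under projective duality is
studied in~\cite{DHOST}. The idea of looking for $z$ over $X^*$ is
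suggested by the Radon transform, which relates the rational classes on $X$
killed by $h$ to the primitive cohomology of a perverse sheaf on the dual
space; see Beilinson~\cite{Bei}. No sheaf theory is used below.

\subsubsection*{Organization of the paper}
The standard facts that we quote are listed in~\S\ref{S:basic}.
Theorem~\ref{mt:cycle} is proved in~\S\ref{S:cycle}, and
Theorem~\ref{mt:inv} and Corollary~\ref{mc:X} are deduced from it
in~\S\ref{S:quantum}. In~\S\ref{S:disc} we compare the argument with the
earlier ones.

\section{Basic results on duality, lines and cycles}\label{S:basic}

From now on $X$ is as in Theorem~\ref{mt:inv}. We write
$\CP^N=\mathbb P(V)$ for the space of lines in $V=\mathbb C^{N+1}$.
Enlarging $V$ if necessary, we assume $X\neq\mathbb P(V)$.

\subsection{Duality}\label{sb:dual}
Let $D\subset V^*$ be the affine cone over $X^*$. It is closed and
irreducible, of dimension $N-k$. A form $t\neq0$ defines a hyperplane
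$H_t$, and we let $L_t\subset X$ be the set of points at which $H_t$ is
tangent to $X$. By the biduality theorem \cite[Chapter~1, \S1]{GKZ}, if
$t\neq 0$ is a smooth point of $D$ then
\begin{equation}\label{eq:bidual}
L_t=\mathbb P\{v\in V\mid \tau(v)=0\text{ for all }\tau\in T_tD\}.
\end{equation}
This is a linear space of dimension $k$. The conormal variety of $X$ is
irreducible and maps onto both $X$ and $X^*$, so a general point of $X$
lies on such an $L_t$. A line in $X$ lies in the embedded tangent space of
$X$ at each of its points. Hence, for $t$ as above,
\begin{equation}\label{eq:incl}
L_t\subset\Gamma_x\subset H_t\qquad\text{for all }x\in L_t.
\end{equation}

As in \cite{BJ}, we use Ein's computation \cite[\S2]{Ein} that $X$ contains
a line $\ell$ with $c_1^X(\ell)=r+1$. Thus $r$ is an integer, and $r\geq2$
because $n+k\geq3$. By \eqref{eq:mon} and adjunction,
\begin{equation}\label{eq:c1}
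c_1^X=(r+1)h,\qquad c_1^\Sigma=rh\qquad\text{on spherical classes.}
\end{equation}

\subsection{Lines}\label{sb:lines}
A line $\ell$ in a projective manifold $Y$ is \emph{free} if
$H^1(\ell,TY|_\ell(-1))=0$. We recall two facts from \cite[\S II.3]{Ko}.
There is a dense Zariski open set $X^\circ\subset X$ such that every line
in $X$ meeting $X^\circ$ is free. Moreover, the space of pairs $(x,\ell)$
with $x\in\ell\subset X$ is smooth over $X^\circ$, of relative dimension
$c_1^X(\ell)-2$.

Two distinct points determine a line. So by \eqref{eq:c1} the locally
closed subvariety
\[
M=\{(x,y)\in X^\circ\times X\mid y\in\Gamma_x\setminus\{x\}\}
\]
is smooth over $X^\circ$, of pure relative dimension $r$. In particular
$\Gamma_x\setminus\{x\}$ is smooth for $x\in X^\circ$. Its tangent space at
a point $y$ of a line $\ell\ni x$ consists of the values at $y$ of the
holomorphic sections of $TX|_\ell$ that vanish at $x$.

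\subsection{Cycle classes}\label{sb:cycles}
A closed subvariety $Z$ of pure codimension $r$ in a smooth complex variety
$E$ has a class $\cl(Z)\in H^{2r}(E;\Z)$. It comes from a class in
$H^{2r}(E,E\setminus Z;\Z)$ that restricts to the Thom class along the
smooth locus of $Z$ \cite[\S19.1]{Fu}. Hence a continuous map whose image
misses $Z$ pulls $\cl(Z)$ back to zero.

Suppose that $\Gamma$ is a compact variety of pure dimension $r$, and that
$\sigma:\Gamma\to E$ is continuous with $\sigma^{-1}(Z)=\{y_0\}$. If
$\Gamma$ and $\sigma$ are smooth near $y_0$, $Z$ is smooth at
$\sigma(y_0)$, and $\sigma$ is transverse to $Z$ there, then excision gives
$\langle\sigma^*\cl(Z),[\Gamma]\rangle=\pm1$.

\section{Proof of Theorem~\ref{mt:cycle}}\label{S:cycle}

Since $x$ is general, $x\in X^\circ$ and $x\in L_{t_0}$ for some smooth
point $t_0\neq0$ of $D$. Consider
\[
E=\{(y,t)\in X\times V^*\mid t\text{ vanishes at }y\}.
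\]
This is a vector bundle of rank $N$ over $X$, so $\dim E=n+N$.

\subsubsection*{Step 1. The cycle}
Choose a linear subspace $\Pi\subset\mathbb P(V)$ of codimension $k$ with
$\Pi\cap L_{t_0}=\{x\}$. Let $W$ be the set of smooth points $t\ne0$ of $D$
for which $\Pi\cap L_t$ is a single point $x(t)$ and $x(t)\in X^\circ$. By
\eqref{eq:bidual}, $W$ is a Zariski open neighborhood of $t_0$ in $D$, and
$t\mapsto x(t)$ is a morphism. Put
\[
Z^\circ=\bigl\{(y,t)\in X\times W\mid
y\in\Gamma_{x(t)}\setminus\{x(t)\}\bigr\}.
\]
This is the pull-back of $M\to X^\circ$ to $W$. It is therefore smooth and
locally closed, of pure dimension $N-k+r$. By \eqref{eq:incl} it lies
in~$E$. Its closure $Z\subset E$ has pure codimension $n+k-r=r$, contains
$Z^\circ$ as an open subset, and satisfies
\begin{equation}\label{eq:support}
Z\subset X\times D.
\end{equation}
Let $z\in H^{2r}(X;\Z)$ be the pull-back of $\cl(Z)$ by the zero section.
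All sections of a vector bundle are homotopic, so
$z|_Y=\sigma^*\cl(Z)$ for every subspace $Y\subset X$ and every continuous
section $\sigma$ of $E|_Y$.

\subsubsection*{Step 2. A section over $\Sigma$}
A smooth hyperplane section is $\Sigma=X\cap H_t$ with $t\notin D$. By
\eqref{eq:support} the section $y\mapsto(y,t)$ of $E|_\Sigma$ misses $Z$.
This proves~(1).

\subsubsection*{Step 3. A distance function}
Give $V$ its standard Hermitian product, linear in the first variable, and
give $V^*$ the dual one. For $v\in V$ put
$v^*=\langle\,\cdot\,,v\rangle\in V^*$, so that
$\langle t,v^*\rangle=t(v)$.

Since $k>0$, there is a point $y_0=[e]\in L_{t_0}$ different from $x$, with
$|e|=1$. By \eqref{eq:incl}, $y_0$ lies in the smooth part
$\Gamma_x\setminus\{x\}$ of the cone, and $p=(y_0,t_0)$ lies in $Z^\circ$.
There is a constant $c>0$ such that
\[
|(t-t_0)(e)|\leq c\,|t-t_0|^2\qquad\text{for all }t\in D.
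\]
Near $t_0$ this holds because $D$ is smooth there and $e$ annihilates
$T_{t_0}D$, by \eqref{eq:bidual}. Away from $t_0$ it follows from
$|(t-t_0)(e)|\le|t-t_0|$. Put
\[
\varepsilon=\frac1{2c},\qquad s=t_0+\varepsilon e^*,\qquad
f:E\to\mathbb R,\quad f(y,t)=|t-s|^2 .
\]
For $t\in D$ we have
$|t-s|^2=|t-t_0|^2-2\varepsilon\re\,(t-t_0)(e)+\varepsilon^2
\geq\varepsilon^2$. Hence, by \eqref{eq:support},
\begin{equation}\label{eq:min}
f\geq\varepsilon^2=f(p)\qquad\text{on }Z.
\end{equation}

\subsubsection*{Step 4. A section over $\Gamma_x$}
Project $s$ orthogonally to the fibers of $E$. This gives the smooth
section
\[
\sigma([v])=\bigl([v],\,s-s(v)\,v^*\bigr),\qquad |v|=1.
\]
Since $s(e)=\varepsilon$, we have $\sigma(y_0)=p$. The form $t_0$ vanishes
on $\Gamma_x$ by \eqref{eq:incl}, so
\begin{equation}\label{eq:max}
f(\sigma([v]))=|s(v)|^2=\varepsilon^2\,|\langle v,e\rangle|^2
\qquad\text{for }[v]\in\Gamma_x,\ |v|=1.
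\end{equation}
The right-hand side is smaller than $\varepsilon^2$ unless $[v]=y_0$.
Comparing with \eqref{eq:min}, we see that $\sigma(\Gamma_x)$ meets $Z$
only at $p$.

\subsubsection*{Step 5. Transversality}
We first check that $p$ is a critical point of $f$ on the whole of $E$.
Along a curve $([v],t)$ in $E$ starting at $v=e$, $t=t_0$, differentiating
$t(v)=0$ gives $\dot t(e)+t_0(\dot v)=0$. The second term vanishes because
$H_{t_0}$ is tangent to $X$ at $y_0$. Hence $\dot t(e)=0$, and
\[
\dot f=2\re\langle\dot t,t_0-s\rangle=-2\varepsilon\re\dot t(e)=0 .
\]
So the Hessian of $f$ is a well defined quadratic form on $T_pE$. On the
tangent space of a submanifold through $p$ it restricts to the Hessian of
the restricted function.

By \eqref{eq:min} this form is positive semidefinite on $T_pZ$. In the
chart $w\mapsto[e+w]$, $w\perp e$, of $\mathbb P(V)$, the right-hand side
of \eqref{eq:max} is $\varepsilon^2/(1+|w|^2)$. So the form is negative
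definite on $T_p\,\sigma(\Gamma_x)$. The two tangent spaces therefore meet
only in $0$. They have complementary dimensions, hence they are transverse.

By \S\ref{sb:cycles}, $\langle z,[\Gamma_x]\rangle=\pm1$. Replacing $z$ by
$-z$ if necessary proves~(2). \qed

\section{Proofs of Theorem~\ref{mt:inv} and Corollary~\ref{mc:X}}
\label{S:quantum}

The following well known formula is all that we need about the quantum
product. For the definition of Gromov--Witten invariants and of $*$ see
\cite[Chapters~7 and~11]{MS}.

\begin{lem}\label{l:quantum}
Let $Y\subset\CP^N$ be a connected projective manifold with $c_1^Y=mh$ on
spherical classes, where $m\geq2$. Suppose that $x\in Y$ lies on a line in
$Y$, and that all lines in $Y$ through $x$ are free. Then $\deg q=2m$, and
for every $\alpha\in H^{2m-2}(Y;\Z)$ we have, in $QH^*(Y;\Lambda)$,
\[
h*\alpha=h\cup\alpha+\langle\alpha,[\Gamma_x(Y)]\rangle\,q .
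\]
\end{lem}

\begin{proof}
A line has area $1$, so the minimal Chern number is $m$. For degree reasons
$h*\alpha=h\cup\alpha+\nu q$ with $\nu\in\Z$. By the definition of $*$ and
the divisor axiom,
\[
\nu=\sum_{h(A)=1}GW_A(h,\alpha,\mathrm{pt})
   =\sum_{h(A)=1}GW_A(\alpha,\mathrm{pt}).
\]
For an $\omega$-tame almost complex structure $J$, let $\mathcal M(J)$ be
the space of $J$-holomorphic maps $u:\CP^1\to Y$ of area $1$ with $u(0)=x$.
Put $U(J)=\mathcal M(J)\times_G\CP^1$, where $G$ is the group of
automorphisms of $\CP^1$ fixing $0$, and let $ev:U(J)\to Y$ be the
evaluation map. Since $1$ is the least positive area of a sphere, these
curves are simple and cannot bubble. So $U(J)$ is compact, and for generic
$J$ we have $\nu=\langle\alpha,ev_*[U(J)]\rangle$.

For the complex structure $J_0$ of $Y$, the elements of $\mathcal M(J_0)$
are the parametrized lines through $x$. At a line $\ell$, the linearized
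equation with the constraint $u(0)=x$ has cokernel
$H^1(\ell,TY|_\ell(-1))=0$. By compactness and the implicit function
theorem, $ev_*[U(J)]=ev_*[U(J_0)]$ for all $J$ near $J_0$, where $U(J_0)$
has its complex orientation. Finally, $ev:U(J_0)\to\Gamma_x(Y)$ is
holomorphic, and bijective away from the vertex. Hence
$ev_*[U(J_0)]=[\Gamma_x(Y)]$.
\end{proof}

Fix $x\in X^\circ$ and $z$ as in Theorem~\ref{mt:cycle}.

\begin{proof}[Proof of Corollary~\ref{mc:X}]
The class $h$ is Poincar\'e dual to $\Sigma$ and $z|_\Sigma=0$, so
$h\cup z=0$. Lemma~\ref{l:quantum}, with $Y=X$ and $m=r+1$, gives $h*z=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:inv}]
The smooth hyperplane sections are parametrized by the connected set
$(\CP^N)^*\setminus X^*$, so by Moser's argument they are all
symplectomorphic. We may therefore take $\Sigma=X\cap H$, where $H$ is a
general hyperplane through $x$. By Bertini's theorem $H$ is transverse to
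$X$ and to $\Gamma_x\setminus\{x\}$. Denote by $i:\Sigma\to X$ the
inclusion.

The cone $\Gamma_x\cap H$ has pure dimension $r-1\geq1$ and equals
$\Gamma_x(\Sigma)$. The intersection is transverse away from the vertex. So
if $\gamma\in H^{n-k}(X;\Z)$ is Poincar\'e dual to $[\Gamma_x]$, then
$i^*\gamma$ is Poincar\'e dual to $[\Gamma_x(\Sigma)]$ in $\Sigma$.

Next, every line $\ell\subset\Sigma$ through $x$ is free in $\Sigma$. To
see this, twist the normal sequence of $\Sigma$ along $\ell$ by $-x$:
\[
0\to T\Sigma|_\ell(-x)\to TX|_\ell(-x)\to\mathcal O_\ell\to0 .
\]
For $y\in\ell\setminus\{x\}$ we have $T_y\Gamma_x\not\subset T_y\Sigma$. By
the description of $T_y\Gamma_x$ in~\S\ref{sb:lines}, the map
$H^0(TX|_\ell(-x))\to H^0(\mathcal O_\ell)=\mathbb C$ is nonzero, hence
onto. So $H^1(T\Sigma|_\ell(-x))$ injects into $H^1(TX|_\ell(-x))=0$.

By the Lefschetz hyperplane theorem, $i_*:H_j(\Sigma;\Z)\to H_j(X;\Z)$ is
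surjective for $j\leq n-1$ and injective for $j\leq n-2$. As $k\geq1$,
there is a class $a\in H_{n-k}(\Sigma;\Z)$ with $i_*a=z\cap[X]$. Let
$\alpha\in H^{2r-2}(\Sigma;\Z)$ be its Poincar\'e dual. We have
\[
i_*(h\cap a)=(h\cup z)\cap[X]=0,
\]
and $i_*$ is injective in degree $n-k-2$. Thus $h\cup\alpha=0$. Moreover,
since all degrees are even,
\[
\langle\alpha,[\Gamma_x(\Sigma)]\rangle=\langle i^*\gamma,a\rangle
=\langle\gamma,z\cap[X]\rangle=\langle z,[\Gamma_x]\rangle=1 .
\]
Lemma~\ref{l:quantum}, with $Y=\Sigma$ and $m=r$, now gives $h*\alpha=q$.
Hence $\alpha q^{-1}\in QH^{-2}(\Sigma;\Lambda)$ is an inverse of
$h=[\omega]$.
\end{proof}

\section{Discussion}\label{S:disc}

The only holomorphic curves in the proof are lines through a general point.
They are regular for the given complex structure and cannot bubble. No
gluing theorem is needed; even the associativity of $*$ plays no part in
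the identities $h*\alpha=q$ and $h*z=q$. The results specific to positive
defect that we quote are the linearity of the contact loci and Ein's value
of $c_1^X$ on a line, and both are also used in~\cite{BJ}. The coefficient
of $q$ is exactly $1$, as required over $\Z$, because the intersection
in~\S\ref{S:cycle} is a single transverse point.

The earlier methods give further information that we do not address. The
method of~\cite{BJ} exhibits $[\omega]$ as the Seidel element of a
Hamiltonian loop, and that of~\cite{BKK} also applies to symplectic
hyperplane sections that are not algebraic.

\end{document}
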